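\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
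\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title[Dual defective cubics and the magic square]
{Dual defective cubic hypersurfaces and Freudenthal's magic square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex cubic hypersurface with positive dual defect and smooth singular scheme is a transversal linear section of the secant variety of a Severi variety. We also consider cubics which are the secant variety of a smooth component $S$ of their singular locus. If the dual defect is at least two, or if $S$ has Picard number one, then $S$ is a linear section of a Severi variety or a hyperplane section of one of the four Legendrian varieties in the next row of Freudenthal's magic square.
\end{abstract}

\maketitle

\section{Introduction}

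We work over $\CC$. The \emph{dual defect} of an irreducible hypersurface $X\subset\PP^N$ with dual variety $X^*$ is $\delta_X=N-1-\dim X^*$. It is the dimension of a general \emph{contact locus}, that is, of a general fiber of the Gauss map.

The basic cubics with $\delta_X>0$ are the secant varieties of the four Severi varieties $\Sigma^{2k}\subset\PP^{3k+2}$ with $k=1,2,4,8$, namely
\[
v_2(\PP^2)\subset\PP^5,\quad \PP^2\times\PP^2\subset\PP^8,\quad G(2,6)\subset\PP^{14},\quad \mathbb{OP}^2\subset\PP^{26}.
\]
Their linear sections of codimension at most $k$ are again dual defective. It is natural to ask when a dual defective cubic must be of this form.

F.~L.~Zak \cite[IV, \S5]{Za} found all cubics for which $X^*$ is smooth. K.~Furukawa \cite{Fu} took up the problem for singular $X^*$. His first class consists of the cubics with $X=\Sec(S)$ for an irreducible component $S$ of $\Sing(X)$. He gave the linear sections above as examples, and left this class undetermined. B.~Fu, Y.~Jeong and Zak \cite{FJZ} proved that it contains every dual defective cubic with nonzero Hessian whose reduced singular locus is smooth. Extending work of J.-M.~Hwang \cite{Hw}, they identified such a cubic with $\Sec(\Sigma)$ when its Lie algebra of infinitesimal automorphisms has a nonzero prolongation. The varieties $S$ also have minimal secant degree in the sense of C.~Ciliberto and F.~Russo \cite{CR}, whose classification results concern curves and surfaces.

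Here we assume that $S$ is smooth, and impose no condition on $X^*$, on automorphisms or on the dimension. We call $z\in S$ a \emph{pinch point} if the singular scheme of $X$, defined by the partial derivatives of its equation, differs from $S$ at $z$. We prove the following.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a cubic hypersurface with $X=\Sec(S)$ for a smooth irreducible component $S$ of $\Sing(X)$. Assume that $S$ has no pinch point, or that $\delta_X\geq2$, or that $S$ has Picard number one. Then we are in exactly one of the following cases.
\begin{enumerate}
\item[(A)] $S=\Sigma\cap\PP^N$ and $X=\Sec(\Sigma)\cap\PP^N$, where $\Sigma\subset\PP^{3k+2}$ is a Severi variety and $\PP^N$ is a linear subspace of codimension $l\leq k$ transversal to $\Sigma$. Here $\delta_X=k+1-l$, and there is no pinch point.
\item[(B)] $S$ is a hyperplane section of one of
\begin{gather*}
LG(3,6)\subset\PP^{13},\qquad G(3,6)\subset\PP^{19},\\
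OG(6,12)\subset\PP^{31},\qquad E_7/P_7\subset\PP^{55}.
\end{gather*}
Here $\delta_X=1$, and there are pinch points.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
An irreducible cubic hypersurface has positive dual defect and smooth singular scheme if and only if it is as in \textnormal{(A)}. In particular $N\leq 26$.
\end{cor}

The eight homogeneous varieties in the theorem form two consecutive rows of Freudenthal's magic square \cite{LM}. All four cases of (B) occur (Example~\ref{ex:leg}), so Furukawa's first class contains more than linear sections of $\Sec(\Sigma)$. For smooth $S$ we leave open only the case where $\delta_X=1$, pinch points exist, and the Picard number is at least two. A general hyperplane section of the Segre product of $\PP^1$ and a quadric of dimension at least $3$ is of this kind.

In \S\ref{sec:proj} we project $S$ from a tangent space onto a quadric and, for $\delta_X=1$, resolve this map. In \S\ref{sec:nopinch} we treat the case without pinch points. There the normal bundle of $S$ is self-dual up to a twist. This yields a theorem of Barth type, although $S$ has large codimension, and a computation of Chern classes then bounds $\dim S$. Case (B) is the subject of \S\ref{sec:pinch}. In \S\ref{sec:any} we pass to arbitrary $\delta_X$ and recover the equation of $X$. The use of tangential projections follows \cite{Za,CR}, and the study of their inverses follows \cite{ESB}. Clifford modules were found in the second fundamental forms of secant defective varieties by J.~M.~Landsberg \cite{La}.

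\section{Singular points and tangential projections}\label{sec:proj}

Throughout, $X=(f=0)\subset\PP(V)$ is a cubic with $X=\Sec(S)$ for a smooth irreducible component $S$ of $\Sing(X)$. Then $S$ is nondegenerate and $X$ is not a cone. We set
\[
n=\dim S,\qquad N=n+k+2.
\]
Let $H$ be the hyperplane class, let $T_z\subset V$ be the affine tangent space of $S$ at $z$, and let $\cN=N_S(-1)$ be the bundle with fibers $V/T_z$. Regarding $f$ as a trilinear form, we put $u\times v=f(u,v,\cdot)\in V^*$ and $f_z=f(z,\cdot,\cdot)$. The singular scheme is given by $z\times z=0$, and its affine tangent space at $z$ is $\ker f_z$. We write $\equiv$ for numerical equivalence.

For a smooth variety $Y$ we set $p_1(Y)=c_1^2-2c_2=2\ch_2(T_Y)$. For the blow-up $\tilde Y$ along a smooth center $C$ of codimension $c$, with exceptional divisor $G$, we have
\begin{equation}\label{eq:blow}
p_1(\tilde Y)=p_1(Y)+(c+1)G^2-2c_1(N_C)G,
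\end{equation}
where the last term is pushed forward from $G$.

\subsection{Contact loci and pinch points}

\begin{lem}\label{lem:contact}
Let $z,z'\in S$ be general.
\begin{enumerate}
\item[(a)] $\ker f_z=T_z$.
\item[(b)] $\dim(T_z\cap T_{z'})=n-k$ and $\delta_X=n-k+1$. The contact locus through $z+z'$ meets $\Sing(X)$ in a quadric hypersurface contained in $S$.
\item[(c)] The form $f_{z'}|_{T_z}$ has rank $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\xi=z\times z'$. By Terracini's lemma $T_z+T_{z'}=\xi^\perp$, which gives $\dim(T_z\cap T_{z'})$. The contact locus is the linear space
\[
F=\{v\in\xi^\perp\mid (z+z')\times v\in\CC\xi\},
\]
and $v\times v=q(v)\xi$ on $F$ for a quadratic form $q$ with $q(z,z')=1$. Each component of $(q=0)$ lies in $\Sing(X)$ and contains $z$ or $z'$, so it lies in $S$. Hence the $q$-orthogonal of $z$ lies in $T_z$, and $T_z\cap T_{z'}$ is the $q$-orthogonal of $\lin{z,z'}$. This proves (b).

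Let $v\in\ker f_z$. Then $\xi(v)=0$, so $v=t+t'$ with $t\in T_z$ and $t'\in T_{z'}$. Since $z\times t'=z'\times t'=0$, we get $t'\in F$ and $q(z,t')=0$. Thus $t'\in T_z$, proving (a).

If $t$ is in the kernel of $f_{z'}|_{T_z}$, then $z'\times t$ vanishes on $\xi^\perp$. So $z'\times t=\lambda\xi$ and $t-\lambda z\in T_{z'}$. The kernel is therefore $\CC z+(T_z\cap T_{z'})$, proving (c).
\end{proof}

The quadric $f_z$ has rank $k+2$ and contains $S$, so $k\geq1$. The forms $f_z$ define a symmetric map $\cN\to\cN^*(1)$. The pinch points form the support of its discriminant divisor
\begin{equation}\label{eq:D}
D\sim-2K_S-(2n-k)H.
\end{equation}

Fix a general $z\in S$. Write $T_z=\CC z\oplus U$ and $V=T_z\oplus W$, with coordinates $(y,x,w)$. Since $f$ vanishes on $T_z$, we have
\begin{equation}\label{eq:f}
f=yQ(w)+g(x,w),\qquad g=-2\lin{\Phi(x),w}+g_1(x,w)+g_0(w).
\end{equation}
Here $Q(w)=\lin{w,w}$ is a nondegenerate form, $\Phi\colon U\to W$ is a quadratic map, $g_1$ has bidegree $(1,2)$, and $g_0$ is cubic. We also write $Q$ for the $k$-dimensional quadric in $\PP(W)$. We write $\Phi(x,x')$ for the polarization of $\Phi$, and $\Phi_w$ for the quadratic form $\lin{\Phi(\cdot),w}$.

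On $S$ we have $Q(w)=0$. Near $z$, with $y=1$, the equation $\partial_wf=0$ reads
\begin{equation}\label{eq:near}
w=\Phi(x)+O(|x|)\,w.
\end{equation}
Hence $Q(\Phi(x))=0$. Differentiating, we obtain
\begin{equation}\label{eq:iso}
\lin{\Phi(x),\Phi(x,u)}=0,\qquad \lin{\Phi(x),\Phi(u,u')}=-2\lin{\Phi(x,u),\Phi(x,u')}.
\end{equation}

By Lemma~\ref{lem:contact}, the projection $\pi\colon S\dashrightarrow Q$ from $T_z$ is dominant, and $\Phi_w$ has rank $k$ for general $w\in Q$. Consider the bundle
\[
\cF=(U\otimes\cO_Q)\oplus\cO_Q(-1)
\]
with the $\cO_Q(1)$-valued quadratic form $\beta(x+sw)=g(x,sw)/s$. At a general point $(y,x,w)$ of $S$ we have $g=\partial_xg=0$, so $x+w\in\ker\beta$. Thus $\beta$ has generic rank $k$.

\subsection{Resolution of the tangential projection}

In this subsection $\delta_X=1$, that is, $n=k$. For general $w\in Q$, the equations $\partial_xf=\partial_wf=0$ determine $x$ and then $y$. So $\pi$ is birational.

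Let $L\subset\PP(U)$ be the scheme $(\Phi=0)$. The singular scheme of $X$ meets $\PP(T_z)$ in the cone over $L$, and it coincides with $S$ near $z$. Hence $L$ is the Hilbert scheme of lines on $S$ through $z$. These lines are free, so $L$ is smooth, of dimension $-K_S\cdot\ell-2$ at a line $\ell$.

Let $E$ be the exceptional divisor of $\Bl_zS$. The strict transforms of the lines through $z$ form a $\PP^1$-bundle $C\subset\Bl_zS$ over $L$. By the above and \eqref{eq:near}, it is the base scheme of the coordinates $w$, viewed as sections of $H-2E$. So $\pi$ becomes a morphism on the blow-up $\hat S$ along $C$. Put $A=\pi^*\cO_Q(1)$.

\begin{lem}\label{lem:ln}
The variety $S$ is linearly normal. If $k\geq3$ or $D$ is ample, then $L\neq\emptyset$.
\end{lem}

\begin{proof}
After subtracting a linear form, a section of $H$ vanishes doubly at $z$, and hence on all lines through $z$. It then lies in $H^0(\hat S,A)=W^*$.

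If $L=\emptyset$, then $-2K_{\hat S}=kA+2E+D$. Intersecting with $A^{k-1}$ gives $2k=2^k+DA^{k-1}$. So $k\leq2$ and $D$ is not ample.
\end{proof}

\begin{prop}\label{prop:Z}
Assume $-K_S\equiv iH$ with $i<k$, and put
\[
j=2i-k+1,\qquad c=k+1-i,\qquad e=(k-i)/j.
\]
There are a smooth projective variety $Z$, a birational morphism $\pi\colon Z\to Q$, and a divisor $E=\Bl_L\PP(U)$ in $Z$ with the following properties. Here $G\subset E$ is the exceptional divisor over $L$.
\begin{enumerate}
\item[(a)] $Z\setminus G=\Bl_zS\setminus C$. The class $H$ extends to $H:=A+2E$, and $-K_Z\equiv iA+jE$.
\item[(b)] The class $M:=A+E$ is generated by the coordinates $x,w$. On $E$ it is the hyperplane class of $\PP(U)$, and $G=2M-A=H$ there.
\item[(c)] $\pi|_E$ is given by $\Phi$, and is birational onto a divisor $E'\equiv eA$.
\item[(d)] Suppose $\Pic S=\ZZ H$ and $k\geq3$. Then $\pi$ has a unique exceptional prime divisor $R\sim eA-E$, the number $e$ is an integer, and $B=\pi(R)$ has codimension $j+1$. Near a general point of $B$, the map $\pi$ is the blow-up of $B$.
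\end{enumerate}
\end{prop}

\begin{proof}
If $L=\emptyset$, take $Z=\Bl_zS$. Otherwise $L$ has codimension $c\geq2$, and the normal bundle of $C$ is $\cO(-1)^c$ on each fiber of $C\to L$. So the exceptional divisor of $\hat S\to\Bl_zS$ is a $\PP^1$-bundle over $G$, with normal degree $-1$ on the fibers. These fibers are exactly the curves on which the globally generated class $(H-E)+A$ is trivial. We contract them by a multiple of this class. The result $Z$ is smooth by \cite{FN}, and (a) and (b) follow from the construction. Pushing $K_Z$ forward gives (c).

In (d) we have $\Pic Z=\ZZ A\oplus\ZZ E$. So there is one exceptional prime divisor $R$, and $\Pic Z=\ZZ A\oplus\ZZ R$. The divisor $K_Z-\pi^*K_Q=j(eA-E)$ is a positive multiple of $R$, hence equals $jR$. The rest is \cite[Theorem~1.1]{ESB}: a proper birational morphism of smooth varieties with irreducible exceptional divisor is, over a general point of the center, the blow-up of the center.
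\end{proof}

Put $\cU=N_L^*(2)$. By \eqref{eq:iso}, $\cU^*$ is an isotropic subbundle of $W\otimes\cO_L$, with fibers $N_x=\Phi(x,U)$. The fiber of $G$ over $x$ is $\PP(N_x)\subset Q$.

\subsection{Quadratic entry loci}

\begin{lem}\label{lem:cc}
Let $Y$ be a smooth, irreducible, nondegenerate and linearly normal variety such that $\Sec(Y)$ is a hypersurface of dimension $2\dim Y+1-\epsilon$ with $\epsilon>0$. If two general points of $Y$ lie on an $\epsilon$-dimensional quadric in $Y$, then $-2K_Y\equiv(\dim Y+\epsilon)H$.
\end{lem}

\begin{proof}
By \cite[Theorem~2.1]{Ru}, which does not need linear normality, the quadric is smooth and its conics have anticanonical degree $\dim Y+\epsilon$. So it suffices to show that $K_Y$ is proportional to $H$.

By \cite[Theorem~2.2]{IR}, if $Y$ has Picard number at least two, then it is $\PP^a\times\PP^b$, a hyperplane section of $\PP^a\times\PP^b$, or the blow-up of a projective space along a linear subspace, embedded by quadrics. In each case $Y$ is the rank one locus of a matrix of linear forms, which in the last case is partially symmetric and not square. If the matrix has two rows, then $\Sec(Y)$ is the whole space. If it has size at least $3\times4$, then $\Sec(Y)$ lies on two independent cubics. This is impossible, since a secant hypersurface has degree at least $3$. Only $\PP^2\times\PP^2$ and its hyperplane section remain.
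\end{proof}

\section{Cubic hypersurfaces without pinch points}\label{sec:nopinch}

Let $\A$ be the complex composition algebra of dimension $k=1,2,4,8$. The cubic $\Sec(\Sigma)$ is defined on $\CC\oplus\A^2\oplus W$ by
\begin{equation}\label{eq:det}
\det(y,s,w)=yQ(w)-2\lin{\Phi_0(s),w}.
\end{equation}
For $k=1,2,4$ the quadratic map $\Phi_0$ is, up to a constant,
\[
s^2\in\Sym^2\CC^2,\qquad s'\otimes s''\in\CC^2\otimes\CC^2,\qquad s'\wedge s''\in\textstyle\bigwedge^2\CC^4.
\]
For $k=8$ it is the equivariant map from a half-spin representation of $\mathrm{Spin}(W)$ to $W$. This section proves the following.

\begin{prop}\label{prop:hopf}
Assume $n=k$ and $D=0$. Then $k\in\{1,2,4,8\}$ and, up to an isometry of $W$, we have $\Phi=\Phi_0\circ\iota$ for a linear map $\iota\colon U\to\A^2$.
\end{prop}

Put $r=k/2$. Proposition~\ref{prop:Z} applies with $i=e=r$, $j=1$ and $c=r+1$. If $k\geq3$, then $S$ is a Fano manifold containing a line, so $r$ is an integer and $-K_S=rH$.

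In that case $\dim L=r-2$, and the subspaces $N_x$ are maximal isotropic. They define a map from $L$ to the spinor varieties. If $\theta$ is the pull-back of the spinor hyperplane class, then $c_1(\cU)=2\theta$. Also $c(\cU)c(\cU^*)=1$, so $\ch_2(\cU)=0$. Therefore
\begin{equation}\label{eq:L}
K_L=2(M-\theta),\qquad p_1(L)=8\theta M-(2r+4)M^2.
\end{equation}

\subsection{A theorem of Barth type}

\begin{prop}\label{prop:barth}
If $p\geq1$ and $3p\leq r$, then $H^{p,p}_\prim(S)=0$. In particular $\Pic S=\ZZ H$ for $r\geq3$, and $p_1(S)\in\mathbb{Q}H^2$ for $r\geq6$.
\end{prop}

\begin{proof}
We begin with a standard computation (cf.\ \cite{SZ}). For all $p\geq0$ and $q<k$,
\begin{equation}\label{eq:sym}
H^q(\Sym^pN_S^*(-m))=
\begin{cases}0&\text{if }m>0,\\ H^{p,q-p}_\prim(S)&\text{if }m=0.\end{cases}
\end{equation}
Indeed, let $\cP$ be the cokernel of $N_S^*\to V^*\otimes\cO(-1)$. In the sequence $0\to\Omega^p\to\bigwedge^p\cP\to\Omega^{p-1}\to0$, the connecting map is cup product with $H$. By Nakano vanishing and hard Lefschetz, the right side of \eqref{eq:sym} equals $H^{q-p}(\bigwedge^p\cP(-m))$. Now use induction on $p$ and the Koszul complex
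\[
0\to\Sym^pN_S^*\to\Sym^{p-1}N_S^*\otimes V^*(-1)\to\dots\to\textstyle\bigwedge^pV^*(-p)\to\bigwedge^p\cP\to0,
\]
whose middle terms have no cohomology in degrees less than $k$.

Since $D=0$, we have $N_S\simeq N_S^*(3)$. By \eqref{eq:sym} and Serre duality, $H^{p,p}_\prim$ is dual to $H^{k-2p}(\Sym^pN_S^*(3p-r))$. This vanishes if $3p<r$. If $3p=r$, it equals $H^{p,r}_\prim$. The conjugate space $H^{r,p}_\prim=H^{4p}(\Sym^rN_S^*)$ is dual to $H^{2p}(\Sym^r\cN)$. So it remains to show that $H^q(\Sym^r\cN)=0$ for $q\geq2$.

Let $P$ be the conormal variety of $S$, of dimension $2k+1$, and let $\zeta$ be the hyperplane class of the dual space. Then $K_P=H-(k+2)\zeta$. The inverse forms $f_z^{-1}$ cut out a smooth divisor $\cQ\in|2\zeta-H|$, with $K_\cQ=-k\zeta$. It contains the points $(z,z\times z')$, so it dominates $X^*$, and $\zeta|_\cQ$ is nef and big. By Kawamata--Viehweg vanishing, $H^q(\cQ,r\zeta)=0$ for $q\geq1$. Moreover $r\zeta-\cQ=K_P+(k+r)\zeta$, and $\zeta$ has numerical dimension at least $\dim P-1$. Hence $H^q(P,r\zeta-\cQ)=0$ for $q\geq2$. Thus $H^q(\Sym^r\cN)=H^q(P,r\zeta)=0$ for $q\geq2$.
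\end{proof}

\subsection{Bound on the dimension}

Assume $r\geq3$. By Propositions~\ref{prop:Z} and \ref{prop:barth}, the variety $B\subset Q$ has codimension $2$. Since $k\geq6$, its class is $bA^2$ for an integer $b>0$. We have
\[
E=rA-R,\qquad M=(r+1)A-R,\qquad H=(2r+1)A-2R.
\]

Let $Q_3\subset Q$ be a general $3$-dimensional linear section, and put $B_3=B\cap Q_3$ and $Z_3=\pi^{-1}(Q_3)$. The map $Z_3\to Q_3$ contracts one irreducible divisor to a curve. By \cite[Theorem~3.3]{Mo82}, the curve $B_3$ is smooth and $Z_3$ is its blow-up. Write $\deg N_{B_3/Q_3}=2\nu$. We divide all intersection numbers on $Z_3$ by $2$, so that
\[
A^3=1,\qquad A^2R=0,\qquad AR^2=-b,\qquad R^3=-\nu.
\]
On $E$ we consider the positive numbers $m_l=\frac12M^lA^{k-1-l}$. Then $m_0=r$, and $m_1=r(r+1)-b$ is an integer.

\begin{lem}\label{lem:self}
Put $\sigma=r(2r^2+9r+13)/3$. Then
\[
2\nu=(4r+6)b-\sigma,\qquad m_2=(r-1)m_1-\tfrac16r(r-1)(2r-1).
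\]
\end{lem}

\begin{proof}
The coordinates $x$ and the equation of $E$ give a map $\cF^*\to\pi_*\cO(M)=\cI_{B_3}(r+1)$ on $Q_3$. It is surjective, since these sections generate $\cO(M)$. Its kernel $\cE$ is a vector bundle of rank $2r$ with $c_1(\cE)=-r$.

At a general point, $\cE$ is the annihilator of $\ker\beta$. Hence $\beta$ induces a generically bijective map $\cE^*\to\cE(1)$ outside $B_3$, which extends to $Q_3$. Both sides have the same determinant, so $\cE^*\simeq\cE(1)$. Thus the odd terms of
\[
\ch(\cE)\exp(\tfrac A2)=2r\exp(\tfrac A2)+\exp(\tfrac{3A}2)-\exp(\tfrac{(2r+3)A}2)\bigl(1-bA^2+\tfrac\nu2A^3\bigr)
\]
vanish. The term of degree $3$ gives the first formula. The second follows from $m_2=M^2E=r(r+1)^2-(3r+2)b+\nu$.
\end{proof}

\begin{lem}\label{lem:six}
We have $r\leq5$.
\end{lem}

\begin{proof}
Suppose $r\geq6$, and write $p_1(S)=-2(1+v)H^2$ with $v\in\mathbb{Q}$. We claim that
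\begin{equation}\label{eq:pZ}
p_1(Z)=-2(1+v)HM+(2r+1)E^2+(2-r)EH.
\end{equation}
Since $EH=[G]$, the two sides agree on $Z\setminus G$ by \eqref{eq:blow}. So they differ by a combination of the components of $G$. On a fiber $\PP^r$ of $G\to L$ we have $M=0$, $E=H=-A$ and $[G]=A^2$. The normal bundle of this fiber in $Z$ has graded pieces $\cO^{r-2}$ and $\cO(-1)^2$. Hence both sides restrict to $(r+3)A^2$, and the claim follows.

On $Z_3$, the Chern classes of the blow-up of $B_3$ give $p_1(Z)=(2r-2-2b)A^2+R^2$. Comparing with \eqref{eq:pZ}, we find
\[
2v\,HM=(r-4)AE+(2b-r^2-2r)A^2\quad\text{on }Z_3.
\]
We intersect with $A$ and with $R$, and use Lemma~\ref{lem:self}:
\begin{equation}\label{eq:two}
v\bigl((2r+1)(r+1)-2b\bigr)=b-3r,\qquad 2v(\sigma-3b)=(r-4)b.
\end{equation}
Since $0<b<r(r+1)$, we have $\sigma>3b$, and so $v>0$.

For $r\leq 11$, elimination of $v$ gives the equations below. Each has a single root in $(0,r(r+1))$, which lies in the open interval shown. This contradicts $b\in\ZZ$.
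\[
\begin{array}{r|l|l}
r&\text{equation}&\text{root}\\\hline
6&b^2-241b+5004=0&(22,23)\\
7&289b-8526=0&(29,30)\\
8&b^2+334b-13632=0&(36,37)\\
9&b^2+187b-10368=0&(44,45)\\
10&3b^2+407b-30300=0&(53,54)\\
11&4b^2+431b-42834=0&(62,63)
\end{array}
\]

Now let $r\geq12$. Elimination of $b$ from \eqref{eq:two} gives
\[
2(4r^3-r-9)v^2-(2r^3-33r^2-5r-12)v-9r(r-4)=0.
\]
The left side is negative at $0$, and equals $(2r^3+18r^2+337r+18)/9$ at $1/3$. Hence $0<v<1/3$.

Restrict \eqref{eq:pZ} to $E$ and compare with \eqref{eq:blow} for $E=\Bl_L\PP(U)$. Since the Gysin map $H^2(L)\to H^4(E)$ is injective, we get $2c_1(N_L)=(3r+4+2v)M$, that is,
\[
-K_L\equiv(r/2-2-v)M.
\]
So the components of $L$ are Fano. By \cite{Mo79}, there is a curve on $L$ of anticanonical degree at most $r-1$. As $3(r/2-7/3)\geq r-1$, it has degree $1$ or $2$. Then $2v\in\ZZ$, a contradiction.
\end{proof}

\begin{lem}\label{lem:odd}
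We have $r\neq3,5$.
\end{lem}

\begin{proof}
If $r=3$, then $L$ is a curve, so $m_2=\frac12M^2(2M-G)^3=4$. But Lemma~\ref{lem:self} gives $m_2=2m_1-5$, which is odd.

Let $r=5$. Then $m_2=4m_1-30$, so it suffices to prove that $4\mid m_2$. By \eqref{eq:L} and Riemann--Roch, the number $4h^3-h(8\theta M-14M^2)$ is divisible by $24$ for every divisor $h$ on a component of $L$. Taking $h=M$ and $h=\theta$, we get $4\mid M^3$ and $2\mid\theta M^2$ on each component.

Let $T\subset E$ be the preimage of a general $\PP^5\subset Q$. It is smooth of dimension $4$ by Kleiman's theorem. The normal bundle of $\PP^5$ in $Q$ has $c_1=4A$ and $p_1=2A^2$. By \eqref{eq:blow},
\[
K_T=-A,\qquad p_1(T)=-10M^2-4MA+5A^2+4\theta G.
\]
We now compute on $T$. The numbers $M^3G$ and $\theta M^2G$ are integer combinations of the numbers $M^3$ and $\theta M^2$, respectively, of the components of $L$. So both are even. By adjunction $(3M-A)M^3=(M+G)M^3$ is even. Hence $M^4$ and $M^3A=2M^4-M^3G$ are even. Riemann--Roch gives
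\begin{align*}
12\bigl(\chi(M)+\chi(-M)-2\chi(\cO_T)\bigr)&=M^4+\tfrac12M^2\bigl(3K_T^2-p_1(T)\bigr)\\
&=6M^4+2M^3A-M^2A^2-2\theta M^2G.
\end{align*}
Thus $4\mid M^2A^2$. Finally $M^2A^2=m_2$, because $[\PP^5]\cdot A=\frac12A^6$ on $Q$.
\end{proof}

\subsection{The second fundamental form}

\begin{lem}\label{lem:K3}
If $r=4$, then $L\subset\PP^7$ is a nondegenerate, linearly normal K3 surface, and $\theta=M$.
\end{lem}

\begin{proof}
Since $c(\cU^*)^{-1}=c(\cU)$, the class $A^{4+l}$ on $G$ pushes forward to $c_l(\cU)$ on $L$. Here $c_1(\cU)=2\theta$ and $c_2(\cU)=2\theta^2$. Using $G=2M-A$, $m_2=3m_1-14$ and $m_3=8$, we obtain on $L$
\[
M^2=60-6m_1,\qquad \theta M=5m_1-28,\qquad \theta^2=2m_1-4.
\]
We have $A-E=K_Z+5A$, so
\[
\chi(\cI_L(2))=\chi(E,A)=\chi(\cO_Q(1))-\chi(\cO_Q(-3))=10.
\]
Thus $26=\chi(\cO_L(2))=M^2+\frac23\theta M+\frac12\theta^2$ by \eqref{eq:L}. It follows that $m_1=8$ and $M^2=\theta M=\theta^2=12$.

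Suppose that $L$ is disconnected. No component is a plane, since $K_L$ is divisible by $2$. So the curve section of each component has degree $d\leq10$. If it spans $\PP^s$, then $d\leq2^{s-1}$, because $L$ is cut out by quadrics. Hence $d\leq2s$. By Riemann--Roch and Clifford's theorem, its genus satisfies $2g-2\leq d$, with equality only if $d=2s\geq8$. But summing over the components gives $\sum(2g-2)=(K_L+M)M=12=\sum d$, a contradiction.

So $L$ is connected, and $\theta\equiv M$ by the Hodge index theorem. By \eqref{eq:L}, we have $K_L\equiv0$ and $\chi(\cO_L)=2$. Hence $L$ is a K3 surface, $\theta=M$, and $h^0(L,M)=8$. Finally $(M-G)A^6=2(m_0-m_1)<0$ on $E$, so $L$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
By Lemmas~\ref{lem:six} and \ref{lem:odd}, we have $k\in\{1,2,4,8\}$. Recall that $\Phi$ is birational onto $E'\equiv rA$. For $k=1$ the image is a point of a conic. For $k=2$ it is an irreducible curve of bidegree $(1,1)$ on $\PP^1\times\PP^1$. The assertion is clear in both cases. For $k\geq4$ the divisor $E'$ is nondegenerate, so the components of $\Phi$ are linearly independent.

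Let $k=4$. Since $\deg E'=4$, the scheme $L$ consists of $4$ points, and the components of $\Phi$ span all quadrics through them. Suppose that the points lie in a plane $(x_0=0)$. Then these quadrics are spanned by the $x_0x_l$ and two conics $q_1,q_2$. Their quadratic relations are $x_0^2\cdot q(x)=q(x_0x)$ with $q\in\lin{q_1,q_2}$. These have rank at most $5$, contrary to the smoothness of $Q$. So we may assume $\Phi=(x_lx_m)_{1\leq l<m\leq4}$ and
\[
Q=\mu_1w_{12}w_{34}+\mu_2w_{13}w_{24}+\mu_3w_{14}w_{23},\qquad \textstyle\sum\mu_l=0,\quad\prod\mu_l\neq0.
\]
Take a diagonal matrix $\Lambda$ whose entries have the appropriate cross-ratio. After rescaling the $w_{lm}$, we get $\Phi(x)=x\wedge\Lambda x$, and $Q$ becomes the Pl\"ucker quadric.

Let $k=8$. By Lemma~\ref{lem:K3}, there is a linear map $\iota\colon U\to\A^2$ sending $x\in L$ to the pure spinor of $N_x$. For $x,x'\in L$, the vector $\Phi_0(\iota x,\iota x')$ spans $N_x\cap N_{x'}$ if this space is one-dimensional, and vanishes otherwise. Also $\Phi(x,x')\in N_x\cap N_{x'}$. This vector vanishes only if $x=x'$ or $\lin{x,x'}\subset L$, which happens in codimension $2$ on $L\times L$. Hence $\Phi_0(\iota x,\iota x')=\lambda\Phi(x,x')$ for a constant $\lambda$. Since $L$ spans $U$, we get $\Phi_0\circ\iota=\lambda\Phi$.

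Suppose $\lambda=0$. Then $\iota(L)$ lies in a maximal linear subspace of the spinor variety. These are of two kinds. For the first kind, all $N_x$ contain a fixed vector $w\neq0$. Then $\Phi_w$ is singular along $L$, so $\Phi_w=0$, a contradiction. For the second kind, all $N_x$ meet a fixed maximal isotropic subspace $W_0$ in a hyperplane. Then the image of $W_0\otimes\cO_L\to\cU$ is $\cO_L(\theta)=\cO_L(1)$. So $H^0(N_L^*(1))\neq0$ and $L$ is degenerate, again a contradiction.
\end{proof}

\section{Pinch points and Legendrian varieties}\label{sec:pinch}

We first show that case (B) occurs.

\begin{ex}\label{ex:leg}
Let $j=2,3,5,9$ and $k=3j-1$, and let $\det$ be the cubic form on $\CC^{k+1}$ attached to a Severi variety $\Sigma\subset\PP^k$. The four varieties in (B) are the closures $\tilde S\subset\PP^{2k+3}$ of the images of
\begin{equation}\label{eq:leg}
(t,v)\longmapsto(t^3,\ t^2v,\ t\,\nabla\!\det v,\ \det v).
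\end{equation}
They have index $2j$, are Legendrian for a symplectic form $\omega$, and satisfy $\Sec(\tilde S)=\PP^{2k+3}$. There is a quartic $\Delta$ with $\Delta(z+z')=\omega(z,z')^2$ for $z,z'\in\tilde S$; see \cite{LM}. Two general tangent spaces are complementary and Lagrangian, so differentiation gives
\[
\partial_h\Delta(z+z')=2\,\omega(z,z')\,\omega(h,z'-z).
\]
Let $h$ be general and $S=\tilde S\cap h^\perp$. Then $\Sec(S)$ is a hypersurface in $h^\perp$, on which the nonzero cubic $\partial_h\Delta|_{h^\perp}$ vanishes. So it is this cubic.

By homogeneity, we may take $z=(0,0,0,1)$ as the general point of $S$. By \eqref{eq:leg}, the projection from $T_z$ maps $S$ onto a general quadric of $\PP^{k+1}$ through $\Sigma\subset(t=0)$, and this quadric is smooth. Hence $\ker f_z=T_z$, and $S$ is a component of the singular locus. By \eqref{eq:D}, we have $D\sim(j-1)H$. The same construction applies to the product of $\PP^1$ and a quadric.
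\end{ex}

\begin{thm}\label{thm:B}
If $n=k$, $D\neq0$, and $S$ has Picard number one, then \textnormal{(B)} holds.
\end{thm}

We keep these assumptions in the rest of this section. By Lemma~\ref{lem:ln}, the Fano manifold $S$ is covered by lines. So $\Pic S=\ZZ H$ and $-K_S=iH$. As $S$ is neither a linear space nor a quadric, we have $2\leq i<k$. Proposition~\ref{prop:Z} applies, with
\[
D\sim(j-1)H,\qquad j\geq2,\qquad k=(2e+1)j-1,\qquad c=ej+1.
\]
The main point is to prove that $e=1$.

\subsection{The variety of lines through a point}

\begin{lem}\label{lem:lines}
\begin{enumerate}
\item[(a)] The variety $L$ is connected, nondegenerate and linearly normal. Every quadric containing it is of the form $\Phi_w$.
\item[(b)] The exceptional locus of $\pi|_E$ is a prime divisor $R_E$, which dominates $B$ and maps onto the hypersurface $\Sec(L)\subset\PP(U)$. Two general points of $L$ lie on a quadric in $L$ of dimension $j-2$, which is the secant defect of $L$.
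\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $H^q(\cI_L(1))=H^q(E,A-M)$. This vanishes for $q=0$, since $(A-M)A^{k-2}=-2e^2$ on $E$. It vanishes for $q=1$, since $A-M-K_E=cA+(j-2)M$ is nef and big. Next, $R-K_Z$ is $\pi$-nef, so
\[
H^1(Z,A-E)=H^1(Z,R+(1-e)A)=H^1(\cO_Q(1-e))=0.
\]
Hence $W^*\to H^0(E,A)=H^0(\cI_L(2))$ is surjective.

The secant lines of $L$ are contracted by $\Phi$, so they do not fill $\PP(U)$. The join of two disjoint components of $L$ has dimension $2i-3=k+j-4$. So $L$ is connected if $j\geq3$. Let $j=2$ and suppose that $L$ is disconnected. By linear normality, $U$ is the direct sum of the spans of the components. These are then a linear space and a quadric, with spans of dimensions $2e$ and $2e+1$. This gives $h^0(\cI_L(2))>2e(2e+1)$. But $h^0(\cI_L(2))$ is at most $4e+3$, and at most $6$ if $e=1$.

(b) A general fiber $F$ of $R\to B$ is a $\PP^j$, on which $M=E=\cO(1)$. The hyperplanes $F\cap E$ sweep out a prime divisor $R_E\subset E$. Since $E$ has Picard number two, all curves contracted by $\pi|_E$ are numerically proportional. The exceptional divisor $R_E$ is negative on them, so it contains them all. As $G$ is positive on them, we have $R_E\neq G$.

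The space $F\cap E$ is embedded linearly in $\PP(U)$, and $\Phi$ has constant direction on it. So it meets $L$ in a quadric hypersurface, and lies in $\Sec(L)$. Conversely, a general secant line is contracted. It therefore lies in $R_E$, and then in a general $F\cap E$.
\end{proof}

\begin{lem}\label{lem:j3}
If $j\geq3$, then $e=1$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:cc} and \ref{lem:lines}, we have $-2K_L\equiv(i+j-4)M$, that is, $2c_1(N_L)\equiv3cM$. A general surface section of $E'$ is disjoint from $B$. On it we have $M=(e+1)A$, $G=(2e+1)A$ and $p_1(E)=(k-2-e^2)A^2$. So \eqref{eq:blow} gives
\[
k-2-e^2=k(e+1)^2+(c+1)(2e+1)^2-3c(e+1)(2e+1).
\]
Substituting $k$ and $c$, we obtain $(e-1)(2e-1)=0$.
\end{proof}

\subsection{Quadric surfaces and the divisor of pinch points}

\begin{prop}\label{prop:j2}
If $j=2$, then $e=1$.
\end{prop}

Here $c=2e+1$, the bundle $\cN$ has rank $2c+1$ and $c_1(\cN)=cH$, and $D$ is cut out by a linear form $a$ with $a(z)=1$.

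Let $w\in B$ be general. The plane $F=\pi^{-1}(w)$ meets $G$ in two points, and is mapped to $S$ by the conics through them. Its image is a smooth quadric surface $\Gamma\ni z$, spanning a subspace $\Pi\subset T_z+\CC w$. On $\Pi$ we have
\begin{equation}\label{eq:q}
v\times v=q(v)\,z\times w,
\end{equation}
where $q$ is an equation of $\Gamma$. The linear form $s=q(z,\cdot)$ satisfies $v\equiv s(v)w$ modulo $T_z$.

\begin{claim}\label{cl:normal}
The bundle $\cV=N_{\Gamma/S}^*(1)$ is $\cO(1,1)\oplus\cO(1,0)^{c-2}\oplus\cO(0,1)^{c-2}$, and $H^0(\cV)=\Pi^\perp/\CC(z\times w)$.
\end{claim}

\begin{proof}
A hyperplane section of $Q$ which is smooth at $w$ pulls back to a divisor which is smooth at a general point of $F$. So $z\times w$ is the only hyperplane tangent to $S$ along $\Gamma$. Hence the space $\Pi^\perp/\CC(z\times w)$, of dimension $2k-2$, injects into $H^0(\cV)$.

A general conic $\gamma\subset\Gamma$ through $z$ corresponds to a line in $F$, and $N_{F/Z}=\cO^{k-3}\oplus\cO(-1)$. Hence $\cV|_\gamma=\cO_{\PP^1}(1)^{k-3}\oplus\cO_{\PP^1}(2)$, which has only $2k-3$ sections. So there is a nonzero map $\cO(1,1)\to\cV$, and it has no zero on $\gamma$.

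Its cokernel $\cV'$ is torsion free, with $\cV'|_\gamma=\cO_{\PP^1}(1)^{k-3}$. Thus $h^0(\cV'(-1))=0$, while $h^0(\cV')\geq2k-6$. So $H^0(\cV'(l))\to H^0(\cV'(l)|_\gamma)$ is surjective for $l=0$, and then for all $l$. By Serre vanishing, $H^1(\cV'(l))=0$ for all $l$. An arithmetically Cohen--Macaulay sheaf on $\Gamma$ is a sum of twists of $\cO$, $\cO(1,0)$ and $\cO(0,1)$. Hence $\cV'$ is a sum of copies of $\cO(1,0)$ and $\cO(0,1)$. They occur in equal numbers, because $c_1(\cV)\in\ZZ H$. The extension splits, and $h^0(\cV)=2k-2$.
\end{proof}

Let $D^\circ\subset D$ be the open set where the form on $\cN$ has corank one. It contains the smooth points of $D$. Modulo its kernel, the form has two families of maximal isotropic subspaces. They define an \'etale double cover $\tilde D\to D^\circ$.

Call a line $\ell\subset S$ \emph{good} if $\ell\cap D\subset D^\circ$. Every line not contained in $D$ is good. For a good line we have
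\[
\cN|_\ell=\cO(1)^c\oplus\cO^{c+1},
\]
and the isotropic subbundle $N_\ell=\cO(1)^c$ meets the kernel trivially at every point. Indeed, $\cN$ is globally generated. If $\ell\not\subset D$, then $\cN|_\ell$ injects into $\cN^*(1)|_\ell$, and the pairing of $N_\ell$ with $\cN/N_\ell$ is a constant matrix of rank $c$. If $\ell\subset D^\circ$, then the quotient by the kernel is self-dual, so it is $\cO(1)^c\oplus\cO^c$ and the kernel is $\cO$.

Thus a good line $\ell$ determines a section of $\tilde D$ over $\ell\cap D$. Since the splitting type is constant, this section depends continuously on $\ell$.

\begin{claim}\label{cl:sign}
All lines on $\Gamma$ are good. The two rulings define disjoint sections of $\tilde D$ over the conic $\Gamma\cap D$.
\end{claim}

\begin{proof}
The smooth points of the conic lie in $D^\circ$. Suppose that the conic has a node outside $D^\circ$, and let $\ell$ be one of its components. Near the node, the form is the sum of a nondegenerate form and a $2\times2$ matrix vanishing at the node. The linear part of this matrix is injective, since its determinant has a node. So the induced form on $\cN|_\ell$ modulo its generic kernel has a discriminant with exactly one simple zero. But this bundle has even rank, so its discriminant has even degree. Hence $\Gamma\cap D\subset D^\circ$.

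Let $N_1,N_2\subset\cN|_\Gamma$ be the subbundles given by the two rulings, of classes $\ell_1,\ell_2$. The annihilator of $N_\ell$ is the space of hyperplanes tangent to $S$ along $\ell$. By Claim~\ref{cl:normal}, the annihilator of $N_1$ is $\cO\oplus\cO(-\ell_1)^c$, and similarly for $N_2$. That of $N_1+N_2$ is $\cO\oplus\cO(-H)$. Therefore $N_1\cap N_2$ is a line subbundle of class $H$. The bundle $(N_1+N_2)/(N_1\cap N_2)$ has rank $2c-2$ and first Chern class $(c-2)H$.

At a point of the conic, the images of $N_1$ and $N_2$ modulo the kernel meet in dimension $1$ or $2$. The parity of this dimension is constant. If it were $1$, the bundle above would carry a nondegenerate $\cO(H)$-valued form along the conic. Its first Chern class there would then be $(c-1)H$. So the dimension is $2$. Since $c$ is odd, the two subspaces belong to different families.
\end{proof}

Define $\phi(w)\in\Pi$ by $q(\phi(w),\cdot)=a|_\Pi$. This is a rational section of $V\otimes\cO_B(1)$. Since $s(\phi(w))=a(z)=1$, we have $\phi(w)\equiv w$ modulo $T_z$.

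\begin{claim}\label{cl:reg}
The section $\phi$ is regular on the normalization of $B$.
\end{claim}

\begin{proof}
Suppose that it has a pole along a prime divisor. Take an analytic arc $w(t)$ such that $w(0)$ is a general point of this divisor, and $w(t)$ is general in $B$ for $t\neq0$. By \eqref{eq:q}, the data $\Pi,q,s$ have limits $\Pi_0,q_0,s_0$.

We have $s_0\neq0$. Otherwise $\Pi_0\subset T_z$, and the limit of the planes $F$ lies in $E$. Then $\pi|_E$ has $2$-dimensional fibers over a subvariety of dimension $k-4$. This gives an exceptional divisor other than $R_E$, contrary to Lemma~\ref{lem:lines}.

Let $K=(q_0=s_0=a=0)\subset\PP(\Pi_0)$. The lines joining $z$ to $K$ lie in $\Sing(X)$, hence in $S$, and they are good. They define a section of $\tilde D$ over $K$. We extend it to a neighborhood $\Omega$ of $K$ in $D^\circ$. The conic $\gamma_t=\Gamma_t\cap D$ meets $(s=0)$ in two points $x_1(t),x_2(t)$, which lie on the two lines of $\Gamma_t$ through $z$. For small $t$, the section given by the $l$-th ruling agrees at $x_l(t)$ with our section over $\Omega$. By Claim~\ref{cl:sign}, no path in $\gamma_t\cap\Omega$ joins $x_1(t)$ to $x_2(t)$.

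The affine conic $\gamma_t\cap(s=1)$ has center $u(t)=\phi-a(\phi)z$, and $q(u(t))=-a(\phi)$. Since $\phi$ has a pole, so does $u(t)$. Let $h$ be a general linear form. Then $h/s\colon\gamma_t\to\PP^1$ is a double cover with fiber $\{x_1(t),x_2(t)\}$ over $\infty$. Its two branch points, which coincide if $\gamma_t$ is singular, are symmetric about $h(u(t))$. So one of them has absolute value at least $|h(u(t))|$, which tends to $\infty$.

The preimage of the radial ray from this branch point to $\infty$ is a path from $x_1(t)$ to $x_2(t)$. On it $s/h$ tends to $0$ uniformly. So the path lies in $\Omega$ for small $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:j2}]
By Lemma~\ref{lem:lines}, the points $\Phi(x,x')$ with $x,x'\in L$ are dense in $B$. By Claim~\ref{cl:reg}, the ratio $|\phi(w)|/|w|$ is bounded. So $\phi(\Phi(x,x'))$ is a regular symmetric section of $V\otimes\cO(1,1)$ on $L\times L$, and it vanishes on the diagonal. By Lemma~\ref{lem:lines}(a), its components are linear combinations of those of $\Phi(x,x')$. Thus $\phi$ is the restriction of a linear map. After changing the complement $W$ of $T_z$, we may assume $\phi(w)=w$.

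Now \eqref{eq:q} gives $w\times w\in\CC(z\times w)$ for $w\in B$. In terms of \eqref{eq:f}, the quadrics $g_1(x,\cdot)$ vanish on $B$, and $g_0|_Q$ vanishes doubly along $B$. So they are sections of
\[
2A-R=E-(e-2)A\qquad\text{and}\qquad 3A-2R=2E-(2e-3)A,
\]
respectively.

Suppose $e\geq2$. Since $E$ is exceptional over $S$, the first class has at most one independent section, and the second has none. So on $Q$ we have $g_0=0$ and $g_1=\alpha(x)d(w)$, with $\alpha\in U^*$ and a quadric $d$ not vanishing on $Q$. On $S$, the equations $g=0$ and $x\cdot\partial_xg=0$ give $g_1=0$. Since $S$ is nondegenerate, $\alpha=0$. Then $\partial_xg=0$ gives $x=0$ on $S$, which is absurd.
\end{proof}

\subsection{The center of the inverse map}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We now have $e=1$. So $k=3j-1$, $\dim L=2j-3$ and $\dim B=2j-2$. The divisor $E'$ is cut out by a linear form $t=\lin{w_0,\cdot}$. Since $M=2A-R$, we have $x=m(w)/t(w)$ on $S$ for a quadratic map $m\colon W\to U$. We give $B$ the scheme structure $(t=m=0)$ in $Q$, and show that its tangent spaces have dimension at most $2j-2$.

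Let $w_1\in B$ be different from $[w_0]$. Let $w'$ be a general point of $Q\cap w_1^\perp$, and put $z'=\pi^{-1}(w')\in S$. Then $z'$ is a general point of a hyperplane section of $S$ through $z$, and this section is irreducible because $\Pic S=\ZZ H$. So all lines through $z'$ are free, as they are through $z$.

On the line $\lin{w',w_1}\subset Q$, the map $m$ is divisible by $t$. So $x$ is linear there, and so is $y$, by $\partial_wf=0$. Thus this line lifts to a line on $S$ through $z'$. The same holds for first-order deformations of $w_1$ in $B\cap w'^\perp$. Hence the tangent space of $B\cap w'^\perp$ at $w_1$ has dimension at most $i-2=2j-3$, as required.

It remains to treat $[w_0]$, in case it lies on $B$. Then $E'$ is a cone with vertex $[w_0]$. For general $w=\Phi(x)$, the kernel of $\Phi_w$ is $2$-dimensional and contains $x$, by \eqref{eq:iso}. Since $\Phi_{w_0}=0$, this kernel is constant along the line $\lin{w_0,w}$. So the strict transform $\ell\subset E$ of this line maps to a line in $\PP(U)$. Thus $M\ell=A\ell=1$, and $R\ell=G\ell=1$.

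Let $U_0\subset U$ be the image of the differential of $m|_Q$ at $[w_0]$. As $R\ell=1$, our line meets $\PP(U_0)$ at the point lying over $[w_0]$. As $G\ell=1$, it also meets $L$. If these two points differ, the line lies in the join of $\PP(U_0)$ and $L$. If both equal $x_0$, it lies in the $(2j-2)$-plane $\{u\mid\Phi(x_0,u)\in\CC w_0\}$. These lines cover a dense subset of $\PP(U)$, so in both cases $\dim U_0+2j-3\geq3j-2$. Thus $\dim U_0\geq j+1$, as required.

So $B\subset(t=0)=\PP^k$ is smooth. It is nondegenerate, since $h^0(A-R)=h^0(E)=1$. If $\Sec(B)=\PP^k$, then a general point of $E'$ lies on a secant or tangent line of $B$. This line lies in $E'$ and is contracted by $m$, although $m|_{E'}$ is inverse to $\Phi$. Hence $\Sec(B)\neq\PP^k$. Since $\dim B=\frac23(k-2)$, the variety $B$ is a Severi variety by \cite[IV, Theorem~4.7]{Za}.

The $2k+4$ cubics \eqref{eq:leg} on $\PP(W)$ are singular along $B$. Their span contains $tQ$, and no other multiple of $Q$ up to a scalar. So they give $2k+3$ independent sections of $3A-2R=H$. By Lemma~\ref{lem:ln}, these span $V^*$. Therefore $S$ is the hyperplane section of $\tilde S$ defined by $tQ$.
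\end{proof}

\section{Arbitrary dual defects}\label{sec:any}

Suppose $n>k$. The quadric of Lemma~\ref{lem:contact}(b) is smooth by \cite[Theorem~2.1]{Ru}, and has positive dimension. So for a general hyperplane $H$ we have $\Sec(S\cap H)=X\cap H$. The bundle $\cN$ and its form restrict to those of $S\cap H$. Hence $S\cap H$ is a smooth component of $\Sing(X\cap H)$, with the same $k$, and its divisor of pinch points is $D\cap H$.

\begin{lem}\label{lem:delta2}
If $\delta_X\geq2$, then $D=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ln} and induction on $n-k$, the variety $S$ is linearly normal. Now Lemmas~\ref{lem:contact} and \ref{lem:cc} and formula \eqref{eq:D} give $D\equiv0$.
\end{proof}

\begin{prop}\label{prop:A}
If $D=0$, then \textnormal{(A)} holds.
\end{prop}

\begin{proof}
Take a general subspace $V'=\CC z\oplus U'\oplus W$ of dimension $2k+3$, with $U'\subset U$. Let $E'\subset Q$ and $\cF'\subset\cF$ be the objects attached to this linear section. By Proposition~\ref{prop:hopf}, we have $k\in\{1,2,4,8\}$ and $\Phi|_{U'}=\Phi_0\circ\iota$.

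For every $w\in Q$, the form $-2\lin{\Phi_0(\cdot),w}$ on $\A^2$ has rank $k$. Let $\cG$ be the quotient of $\A^2\otimes\cO_Q$ by its kernel. It has a nondegenerate $\cO(1)$-valued form. The Clifford relations give a resolution on $\PP(W)$,
\begin{equation}\label{eq:res}
0\to\cO(-1)^{2k}\to\A^2\otimes\cO\to\cG\to0.
\end{equation}
At the generic point of $Q$, both $\cF/\ker\beta$ and $\cG$ are isometric to $U'$ with the form $-2\Phi_w$. So we get a rational map $\psi\colon\cF\dashrightarrow\cG$ which extends $\iota$ and preserves the forms. We show that it is regular.

On $\cO(-1)$ it is given by $w\mapsto-\iota(x(w))$, where $x(w)$ is the $x$-coordinate of the point of $S\cap\PP(V')$ over $w$. By Proposition~\ref{prop:Z}, the only pole of $x(w)$ is a simple pole along $E'$. Its leading coefficient at $w=\Phi(x)$ is proportional to $x$. By \eqref{eq:iso} for $\Phi_0$, the vector $\iota(x)$ is zero in the fiber $\cG_w$. So $\psi$ is regular on $\cF'$.

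The determinant of $U'\otimes\cO\to\cG$ vanishes along $E'$, and its square $\det(\Phi_w|_{U'})$ has degree $k$. Since $2E'\equiv kA$, its divisor is exactly $E'$. The determinant of $U'\otimes\cO\to\cF'/\ker\beta$ also vanishes along $E'$. Hence $\psi(\cF')=\cG$ in codimension one. The image of any local section of $\cF$ pairs regularly with $\psi(\cF')$, so it is regular.

By \eqref{eq:res}, the map $\psi$ is induced by a linear map $\iota\colon U\oplus W\to\A^2$. Then $g=-2\lin{\Phi_0(\iota(x+w)),w}$ modulo $Q(w)$. Comparing \eqref{eq:f} with \eqref{eq:det}, we find a linear form $\lambda$ such that
\[
f=\det\circ J,\qquad J(y,x,w)=\bigl(y+\lambda(x,w),\ \iota(x+w),\ w\bigr).
\]
Since $X$ is not a cone, $J$ is injective. We regard it as an inclusion.

At a general point of $S$ we have $Q(w)=0$ and $x+w\in\ker\beta$. So $\partial_y\det$ and $\partial_s\det$ vanish there. The differential of $\det$ also vanishes on $V$, which surjects onto $W$. Hence $S\subset\Sigma$.

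The scheme $\Sigma\cap\PP(V)$ lies in the singular scheme of $X$, which equals $S$ near $S$. Its expected dimension is $n\geq1$, so it is connected. Therefore it equals $S$, and the intersection is transversal. The codimension of $\PP(V)$ is $l=2k-n\leq k$, and $\delta_X=n-k+1=k+1-l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $D=0$, apply Proposition~\ref{prop:A}. If $D\neq0$, then $\delta_X=1$ by Lemma~\ref{lem:delta2}. So $S$ has Picard number one by assumption, and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Assume that $\delta_X>0$ and that the singular scheme is smooth. Let $v\in X$ be general. On the contact locus of $v$ we have $u\times u=q(u)\,v\times v$ for a quadratic form $q$. If $q$ has rank at least two, then $v$ lies on a line through two singular points. If $q$ has rank one, take $z\neq0$ in its kernel. Then $z\times v=0$, so $v$ lies on a tangent line of $\Sing(X)$. Hence $X$ is the secant variety of a component of $\Sing(X)$, or the join of two disjoint components $S_1,S_2$.

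We exclude the join as in \cite[\S2]{FJZ}. In that case $(q=0)$ is disconnected, so the contact locus is the only joining line through $v$. Then $\deg S_1\deg S_2=3$. So one component, say $S_1$, is linear, and $X$ is a cone with vertex $S_1$. Thus $f_z=0$ for $z\in S_1$, contrary to the smoothness of the singular scheme. Now Theorem~\ref{main} gives (A).

Conversely, let $X$ be as in (A). The contact loci of $\Sec(\Sigma)$ have dimension $k+1>l$, so $\delta_X>0$. Every tangent hyperplane of $\Sec(\Sigma)$ is tangent to $\Sigma$ along a $k$-dimensional quadric. This quadric meets $\PP^N$, so by transversality the hyperplane does not contain $\PP^N$. Hence $\Sing(X)=\Sigma\cap\PP^N$. At each of its points, $\ker f_z$ is its tangent space, again by transversality.
\end{proof}

\begin{rem}
We have not used the trichotomy of \cite[Theorem~1.1]{Fu}, whose list of joins needs to be enlarged. Consider the cubic
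\[
y(w_0w_2-w_1^2+u^2)-(w_0x_2^2-2w_1x_1x_2+w_2x_1^2)=0
\]
in $\PP^6$. It is not a cone. Its singular locus is the union of a Veronese surface in $(u=0)$ and a quadric surface in $(y=x_1=x_2=0)$. The cubic is the join of these two surfaces, and is the secant variety of neither.
\end{rem}

\end{document}
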